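\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary solution of the Borel-Ritt problem]{An elementary solution of the Borel-Ritt problem in Beurling ultraholomorphic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Debrouwere's theorem that the asymptotic Borel map on the non-uniform Beurling class $\mathscr{A}^-_{(M)}(S_\gamma)$ is surjective, or equivalently has a continuous linear right inverse, precisely when $\gamma \leq \gamma(M)$. The right inverse is an explicit series, and the necessity of the condition comes from one application of the Poisson inequality. The proof only requires $M$ to be log-convex. It also shows that $\gamma < \gamma(M)$ is the exact condition for the uniform class.
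\end{abstract}
\maketitle

\section{Introduction}
The Borel-Ritt problem asks which formal power series arise as asymptotic expansions of functions from a given class of holomorphic functions on a sector. We study it for the Beurling classes defined by a sequence $M = (M_p)_{p \in \N}$ of positive numbers on the sectors
$$
S_\gamma = \{ z \in \Sigma \, | \, |\operatorname{Arg} z| < \gamma \pi/2 \}, \qquad \gamma > 0,
$$
where $\Sigma$ is the Riemann surface of the logarithm. Let $\mathscr{A}_{(M)}(S_\gamma)$ and $\Lambda_{(M)}(\N)$ be the Fr\'echet spaces of those holomorphic functions $f$ on $S_\gamma$ and those complex sequences $c$, respectively, for which all the norms
$$
\|f\|_n = \sup_{p \in \N} \sup_{z \in S_\gamma} \frac{n^p|f^{(p)}(z)|}{p!M_p}, \qquad |c|_n = \sup_{p \in \N} \frac{n^p|c_p|}{p!M_p}, \qquad n \in \Z_+,
$$
are finite. Besides the \emph{uniform} class $\mathscr{A}_{(M)}(S_\gamma)$ there is the \emph{non-uniform} class
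$$
\mathscr{A}^-_{(M)}(S_\gamma) = \varprojlim_{\delta \to \gamma^-} \mathscr{A}_{(M)}(S_\delta).
$$
The derivatives of a function $f$ in either class have limits $f^{(p)}(0)$ at the vertex within each $S_\delta$, $\delta < \gamma$. The \emph{asymptotic Borel map} $B(f) = (f^{(p)}(0))_{p \in \N}$ sends both classes continuously into $\Lambda_{(M)}(\N)$.

Thilliez \cite{Thilliez} introduced the growth index $\gamma(M)$, recalled in Section \ref{sect-prelim}, and proved for strongly regular $M$ that $B$ is surjective on the uniform class if $\gamma < \gamma(M)$. Earlier, Schmets and Valdivia \cite{S-V} had obtained continuous linear right inverses when an integer lies strictly between $\gamma$ and $\gamma(M)$. The non-uniform problem was settled by Debrouwere.

\begin{theorem}\label{intro} \cite[Theorem 1.2]{Debrouwere}
For a strongly regular weight sequence $M$ and $\gamma > 0$, the following are equivalent:
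\begin{itemize}
\item[$(i)$] $\gamma \leq \gamma(M)$.
\item[$(ii)$] $B$ maps $\mathscr{A}^-_{(M)}(S_\gamma)$ onto $\Lambda_{(M)}(\N)$.
\item[$(iii)$] $B$ admits a continuous linear right inverse $\Lambda_{(M)}(\N) \to \mathscr{A}^-_{(M)}(S_\gamma)$.
\end{itemize}
\end{theorem}

The proof in \cite{Debrouwere} starts from Thilliez's theorem, which rests on optimal flat functions and ultradifferentiable Whitney extension theorems. It then applies the abstract Mittag-Leffler lemma and the $(DN)$-$(\Omega)$ splitting theorem, whose hypotheses are checked by means of a separate study of weighted spaces on strips. The necessity of $(i)$ is reduced by ramification to results from \cite{JG-S-S,S-V}. For Roumieu classes and $\gamma < \gamma(M)$ there is a constructive approach through truncated Laplace transforms, due to Lastra, Malek and Sanz \cite{L-M-S} and extended by Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl \cite{JG-MC-S-S}. Its operators depend on the type of the given series. For further results in the Beurling case, see Nenning, Rainer and Schindl \cite{N-R-S}, who argue by reduction to the Roumieu case, and the thesis \cite{MC}.

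In this article we prove Theorem \ref{intro}, in the five-statement form of \cite[Theorem 2.2]{Debrouwere}, without using any of these results. Our right inverse is
\begin{equation}\label{formula}
E(c)(z) = \sum_{p=0}^\infty \frac{c_p}{p!} z^p \chi_p(z), \qquad
\chi_p(z) = \frac{\int_{m_{p+1}z}^\infty K(u)^{p+1} \, du}{\int_0^\infty K(u)^{p+1} \, du},
\end{equation}
where $m_{p+1} = M_{p+1}/M_p$. If $\gamma < \gamma(M)$, one may take $K(u) = \exp(-u^{1/\gamma} - u^{-1/\gamma})$. For $\gamma = \gamma(M)$ the two terms in the exponent are multiplied by slowly varying factors. The point of using powers of a single kernel is that the denominator in \eqref{formula} has a geometric lower bound merely because $K$ is positive on $[1,2]$. So only upper bounds for $K$ are needed, and optimal flat functions play no role. The necessity of $(i)$ follows from the open mapping theorem and the Poisson inequality.

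The only condition on the weight sequence that enters the proof is log-convexity. The same two arguments also settle the uniform problem.

\begin{corollary}\label{uniform}
Let $M$ be a log-convex weight sequence and let $\gamma > 0$. The map $B: \mathscr{A}_{(M)}(S_\gamma) \to \Lambda_{(M)}(\N)$ is surjective if and only if $\gamma < \gamma(M)$, in which case it has a continuous linear right inverse.
\end{corollary}

The failure of surjectivity at $\gamma = \gamma(M)$ is described in \cite{Debrouwere} as expected but not known in general.

Several ideas used below are classical. Series of cut-off monomials go back to Borel and Ritt, and Petzsche \cite{Petzsche} used them to construct extension operators for ultradifferentiable classes on the line. The functions $\chi_p$ are holomorphic analogues of the normalized integrals in D\v{z}ana\v{s}ija's solution \cite{Dzanasija} of the Borel problem for Gevrey classes. The slowly varying factor is an elementary substitute for the analytic proximate orders from which Sanz \cite{Sanz} builds flat functions. In the necessity part, testing the open mapping theorem on unit vectors follows \cite{Petzsche,S-V}, and the logarithmic integral is the standard tool in the theory of quasianalyticity.

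Section \ref{sect-prelim} contains the definitions and the full statement. We construct the kernel in Section \ref{sect-decay}, estimate the functions $\chi_p$ in Section \ref{sect-cutoff}, and complete the proof in Section \ref{sect-main}.

\section{Weight sequences and ultraholomorphic classes}\label{sect-prelim}
We keep the notation of \cite{Debrouwere}; in particular, $\N = \{0,1,\ldots\}$ and $\Z_+ = \N \setminus \{0\}$. A \emph{weight sequence} is a sequence $M$ of positive numbers with $M_p^{1/p} \to \infty$. It is \emph{log-convex} if the quotients $m_p = M_p/M_{p-1}$, $p \in \Z_+$, are non-decreasing, and then $m_p \to \infty$. A \emph{strongly regular} weight sequence is a log-convex one that satisfies two further conditions, moderate growth and strong non-quasianalyticity, which we shall not use. The \emph{associated function} of $M$ is
$$
\omega_M(t) = \sup_{p \in \N} \log \frac{t^pM_0}{M_p}, \qquad t > 0.
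$$

For $\tau > 0$, property $(P_\tau)$ asks for a positive sequence $(n_p)_{p \in \Z_+}$ such that $n_p/p^\tau$ is non-decreasing and both $n_p/m_p$ and $m_p/n_p$ are bounded. This holds if and only if there is $C > 0$ such that
\begin{equation}\label{P}
\Big(\frac{q}{p}\Big)^\tau \leq C \, \frac{m_q}{m_p}, \qquad 1 \leq p \leq q.
\end{equation}
Indeed, \eqref{P} is clearly necessary, and if it holds we may take $n_p = p^\tau \inf_{q \geq p} m_q/q^\tau$. The \emph{growth index} $\gamma(M) \in [0,\infty]$ is the supremum of all such $\tau$, with $\sup \emptyset = 0$. Thus \eqref{P} holds for every $0 < \tau < \gamma(M)$, with $C$ depending on $\tau$.

We write $\mathscr{O}(S_\gamma)$ for the holomorphic functions on $S_\gamma$. Those $f \in \mathscr{O}(S_\gamma)$ for which all the norms
$$
\sup_{p \in \N} \sup_{z \in S_\gamma} \frac{n^p|f^{(p)}(z)|e^{\omega_M(n|z|)}}{p!M_p}, \qquad n \in \Z_+,
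$$
are finite form the Fr\'echet space $\mathscr{S}_{(M)}(S_\gamma)$. Its non-uniform version
$$
\mathscr{S}^-_{(M)}(S_\gamma) = \varprojlim_{\delta \to \gamma^-} \mathscr{S}_{(M)}(S_\delta)
$$
is continuously included in $\mathscr{A}^-_{(M)}(S_\gamma)$, because $\omega_M \geq 0$.

We shall prove the following result. For strongly regular $M$ it is \cite[Theorem 2.2]{Debrouwere}.

\begin{theorem}\label{main}
For a log-convex weight sequence $M$ and $\gamma > 0$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\gamma \leq \gamma(M)$.
\item[$(ii)$] $B$ maps $\mathscr{A}^-_{(M)}(S_\gamma)$ onto $\Lambda_{(M)}(\N)$.
\item[$(iii)$] $B$ admits a continuous linear right inverse $\Lambda_{(M)}(\N) \to \mathscr{A}^-_{(M)}(S_\gamma)$.
\item[$(iv)$] $B$ maps $\mathscr{S}^-_{(M)}(S_\gamma)$ onto $\Lambda_{(M)}(\N)$.
\item[$(v)$] $B$ admits a continuous linear right inverse $\Lambda_{(M)}(\N) \to \mathscr{S}^-_{(M)}(S_\gamma)$.
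\end{itemize}
\end{theorem}

Replacing $M_p$ by $M_p/(M_0m_1^p)$ changes neither the spaces nor $\gamma(M)$. \emph{From now on, $M$ is therefore a log-convex weight sequence with $M_0 = M_1 = 1$.} In particular, all $m_p$ and $M_p$ are at least $1$.

\section{Holomorphic functions with rapid decay on sectors}\label{sect-decay}
The lemma in this section provides the kernel $K$. It is only needed in the limit case $\gamma = \gamma(M)$; see Remark \ref{subcritical}.

\begin{lemma}\label{decay}
Let $\gamma > 0$ and let $\nu: (0,\infty) \to [0,\infty)$ be non-decreasing, with $\nu(t) = O(t^\rho)$ as $t \to \infty$ for every $\rho > 1/\gamma$. There is $G \in \mathscr{O}(S_\gamma)$, positive on $(0,\infty)$, such that
$$
\sup_{z \in S_\delta} |G(z)|e^{\nu(n|z|)} < \infty, \qquad n \in \Z_+, \ 0 < \delta < \gamma.
$$
\end{lemma}
\begin{proof}
Passing to the variable $z^{1/\gamma}$ and the function $\nu(t^\gamma)$, we may assume that $\gamma = 1$, so that the sector is the right half-plane. Choose $2 \leq r_0 < r_1 < \cdots$, tending to infinity, such that
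$$
k\nu(kt) \leq \tfrac{1}{2} \, t^{1+2^{-k}}, \qquad t \geq r_{k-1}, \ k \in \Z_+.
$$
Using principal branches, set
$$
\Phi(z) = z\prod_{k=1}^\infty \Big( \frac{1}{z} + \frac{1}{r_k} \Big)^{-2^{-k}}, \qquad \operatorname{Re} z > 0.
$$
When $z$ ranges over a compact subset of the half-plane, all the points $1/z + 1/r_k$ stay in another such set. Hence the product converges locally uniformly, and $\Phi$ is holomorphic and real on $(0,\infty)$. It has the following properties.
\begin{itemize}
\item[$(a)$] $|\Phi(z)| \leq |z|^2$, because $|1/z + 1/r_k| \geq 1/|z|$.
\item[$(b)$] $|\Phi(z)| \geq k\nu(k|z|)$ if $r_{k-1} \leq |z| \leq r_k$. Indeed, every factor of the product then has modulus at least $1$, and the $k$-th has modulus at least $(|z|/2)^{2^{-k}}$.
\item[$(c)$] The argument $-\sum_k 2^{-k}\operatorname{Arg}(1/z + 1/r_k)$ of $\Phi(z)/z$ tends to $0$ as $|z| \to \infty$, uniformly in the half-plane. Indeed, each term does so, and the $k$-th term is bounded by $2^{-k}\pi/2$.
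\end{itemize}
Fix $n$ and $\delta < 1$. By $(c)$, there is $\varepsilon > 0$ such that $\operatorname{Re}\Phi(z) \geq \varepsilon|\Phi(z)|$ for all $z \in S_\delta$ of large modulus. By $(b)$, used for $k \geq \max(n,1/\varepsilon)$, we get $\operatorname{Re}\Phi(z) \geq \nu(n|z|)$ for all $z \in S_\delta$ of large modulus. On the rest of $S_\delta$ both sides are bounded, by $(a)$. So $G = e^{-\Phi}$ is as required.
\end{proof}

\section{Holomorphic cut-off functions}\label{sect-cutoff}
We now define the functions $\chi_p$ of \eqref{formula} and estimate all Taylor remainders of $z^p\chi_p(z)$ at the vertex.

\begin{lemma}\label{cutoff}
Let $0 < \gamma \leq \gamma(M)$. There are functions $\chi_p \in \mathscr{O}(S_\gamma)$, $p \in \N$, with the following property. For all $n \in \Z_+$ and $0 < \delta < \gamma$ there is $A > 0$ such that, for $z \in S_\delta$ and $p,q \in \N$,
\begin{align}
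|z^p\chi_p(z)| &\leq \frac{A^{p+1}}{M_p} \, M_q \Big(\frac{|z|}{n}\Big)^q e^{-\omega_M(n|z|)} && \text{if } q \leq p, \label{low} \\
|z^p\chi_p(z) - z^p| &\leq \frac{A^{p+1}}{M_p} \, M_q \Big(\frac{|z|}{n}\Big)^q && \text{if } q > p. \label{high}
\end{align}
\end{lemma}
\begin{proof}
With empty products equal to $1$, put
$$
\sigma(t) = \sup_{0 \leq p \leq q} \frac{1}{p+1} \log \prod_{j=p+1}^q \frac{t\,m_{p+1}}{m_j}, \qquad t > 0.
$$
This function is non-decreasing, and taking $p = 0$ shows that $\sigma \geq \omega_M \geq 0$. Let $0 < \tau < \gamma$ and $t \geq 1$. Each factor in the product is at most $t$ and, by \eqref{P}, it can exceed $1$ only if $j \leq (p+1)(Ct)^{1/\tau}$. Hence
\begin{equation}\label{sigma}
\sigma(t) \leq (Ct)^{1/\tau}\log t, \qquad t \geq 1.
\end{equation}
As $\tau < \gamma$ is arbitrary, Lemma \ref{decay} applies to $\nu(t) = \sigma(t) + 3\log(1+t)$. Let $G$ be the resulting function and set $K(u) = G(u)G(1/u)$. For all $n$ and $\delta$ there is $D > 0$ such that
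\begin{equation}\label{K}
|K(u)| \leq D(1+|u|)^{-3}e^{-\sigma(n|u|) - \sigma(n/|u|)}, \qquad u \in S_\delta.
\end{equation}
Since $K$ is positive on $(0,\infty)$, we have
$$
I_p := \int_0^\infty K(t)^{p+1} \, dt \geq \kappa^{p+1}, \qquad \text{where } \kappa := \min_{1 \leq t \leq 2} K(t) > 0.
$$
Integrating along the ray through $z \in S_\gamma$, define
$$
\chi_p(z) = \frac{1}{I_p}\int_{m_{p+1}z}^\infty K(u)^{p+1} \, du = 1 - \frac{1}{I_p}\int_0^{m_{p+1}z} K(u)^{p+1} \, du.
$$
By \eqref{K}, the integrals of $K^{p+1}$ over arcs $|u| = r$ in $S_\delta$ tend to $0$ as $r \to 0$ and as $r \to \infty$. Cauchy's theorem therefore lets us move the ends of the paths at $0$ and $\infty$ to the positive axis. This shows that the two expressions agree and that $\chi_p$ is holomorphic.

Let $z \in S_\delta$ and write $s = m_{p+1}|z| \geq |z|$. We insert \eqref{K} in the two integrals, keep a factor $(1+|u|)^{-2}$, whose integral is at most $1$, and bound the other factors by monotonicity. This gives
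\begin{align*}
|\chi_p(z)| &\leq (D/\kappa)^{p+1}(1+s)^{-p}e^{-\omega_M(n|z|)}, \\
|1-\chi_p(z)| &\leq (D/\kappa)^{p+1}e^{-(p+1)\sigma(n/s)}.
\end{align*}
If $q \leq p$, log-convexity yields
$$
(1+s)^{-p} \leq s^{q-p} \leq \frac{M_q}{M_p}|z|^{q-p} \leq \frac{M_q}{M_p}\Big(\frac{|z|}{n}\Big)^{q-p}.
$$
If $q > p$, the definition of $\sigma$ yields
$$
e^{-(p+1)\sigma(n/s)} \leq \prod_{j=p+1}^q \frac{m_j|z|}{n} = \frac{M_q}{M_p}\Big(\frac{|z|}{n}\Big)^{q-p}.
$$
Multiplying by $|z|^p$, we obtain \eqref{low} and \eqref{high} with $A = nD/\kappa$.
\end{proof}

\begin{remark}\label{subcritical}
If $\gamma < \gamma(M)$, then \eqref{sigma} holds for some $\tau > \gamma$. Hence $\nu(t) = o(t^{1/\gamma})$, and we may simply take $G(z) = \exp(-z^{1/\gamma})$.
\end{remark}

\section{Proof of the main result}\label{sect-main}
We first sum the estimates of Lemma \ref{cutoff}.

\begin{proposition}\label{sufficiency}
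Let $0 < \gamma \leq \gamma(M)$. The series
$$
E(c)(z) = \sum_{p=0}^\infty \frac{c_p}{p!}z^p\chi_p(z)
$$
defines a continuous linear map $E: \Lambda_{(M)}(\N) \to \mathscr{S}^-_{(M)}(S_\gamma)$ with $B \circ E = \operatorname{id}$.
\end{proposition}
\begin{proof}
Fix $l \in \Z_+$ and $0 < \beta < \delta < \gamma$. Choose $0 < \eta \leq 1/2$ so small that $S_\delta$ contains the disc $\Delta_z = \{ z(1+w) \, | \, |w| \leq \eta \}$ for every $z \in S_\beta$. Take an integer $n \geq 2l/\eta$, and let $A$ correspond to $n$ and $\delta$ as in Lemma \ref{cutoff}. The norm
$$
N(c) = \sum_{p=0}^\infty \frac{A^{p+1}|c_p|}{p!M_p}
$$
is continuous on $\Lambda_{(M)}(\N)$, since $N(c) \leq 2A|c|_k$ for $k \geq 2A$. By \eqref{low} with $q = 0$, the series $f = E(c)$ converges uniformly on $S_\delta$ and
\begin{equation}\label{f}
|f(z)| \leq N(c)e^{-\omega_M(n|z|)}, \qquad z \in S_\delta.
\end{equation}
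As $\delta$ is arbitrary, $f \in \mathscr{O}(S_\gamma)$. For $q \in \N$ put $R_q(z) = f(z) - \sum_{p<q} c_pz^p/p!$. Using \eqref{high} for the terms with $p < q$ and \eqref{low} for the others, we find
\begin{equation}\label{R}
|R_q(z)| \leq N(c)M_q(|z|/n)^q, \qquad z \in S_\delta.
\end{equation}

Let $z \in S_\beta$. We have $f^{(q)} = R_q^{(q)}$, and $|z|/2 \leq |\zeta| \leq 2|z|$ for $\zeta \in \Delta_z$. The Cauchy estimates on $\Delta_z$ thus turn \eqref{R} and \eqref{f} into
$$
\frac{|f^{(q)}(z)|}{q!} \leq \frac{N(c)M_q}{l^q} \qquad \text{and} \qquad \frac{|f^{(q)}(z)|}{q!} \leq \frac{N(c)e^{-\omega_M(l|z|)}}{(\eta|z|)^q}.
$$
We use the first bound for $|z| \leq l/\eta$ and the second, together with $M_q \geq 1$, for $|z| > l/\eta$. The result is
$$
\sup_{q \in \N}\sup_{z \in S_\beta} \frac{l^q|f^{(q)}(z)|e^{\omega_M(l|z|)}}{q!M_q} \leq e^{\omega_M(l^2/\eta)}N(c).
$$
Since $l$ and $\beta$ are arbitrary, $E$ maps continuously into $\mathscr{S}^-_{(M)}(S_\gamma)$. Finally, the Cauchy estimate for $R_{q+1}$ gives $f^{(q)}(z) - c_q = R_{q+1}^{(q)}(z) = O(|z|)$ on $S_\beta$, so $B(f) = c$.
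\end{proof}

For the converse we use the classical Poisson inequality \cite[Chapter II, Section 4]{Garnett}: a bounded holomorphic function $F$ on the right half-plane, with non-tangential boundary values $F(iy)$, satisfies
\begin{equation}\label{Poisson}
\log|F(1)| \leq \frac{1}{\pi}\int_{-\infty}^\infty \frac{\log|F(iy)|}{1+y^2} \, dy.
\end{equation}

\begin{proposition}\label{necessity}
Let $\gamma > 0$ and suppose that $B: \mathscr{A}_{(M)}(S_\gamma) \to \Lambda_{(M)}(\N)$ is surjective. Then there is $C > 1$ such that
\begin{equation}\label{tail}
\sum_{j=p}^\infty \Big(\frac{m_p}{m_j}\Big)^{1/\gamma} \leq Cp, \qquad p \in \Z_+.
\end{equation}
In particular, $\gamma \leq \gamma(M)$.
\end{proposition}
\begin{proof}
By the open mapping theorem, there are $n \in \Z_+$ and $L \geq 1$ such that every $c$ has a preimage $f$ with $\|f\|_1 \leq L|c|_n$. Put $A = Ln^2$ and fix $p \in \Z_+$. There is then $f \in \mathscr{A}_{(M)}(S_\gamma)$ whose Taylor series at the vertex is $z^{2p}$ and which satisfies $\|f\|_1 \leq A^p/M_{2p}$. Taylor's formula along rays gives
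$$
\Big| f(z) - \sum_{j<q}\frac{f^{(j)}(0)}{j!}z^j \Big| \leq A^p\frac{M_q}{M_{2p}}|z|^q, \qquad z \in S_\gamma, \ q \in \N.
$$
Set $h(z) = f(z)/z^{2p}$. The cases $q = p$ and $q \geq 2p$ show that
\begin{equation}\label{h}
|h(z)| \leq \Big(\frac{A}{m_p|z|}\Big)^p \qquad \text{and} \qquad |1-h(z)| \leq 2A^p\prod_{j=2p+1}^q (m_j|z|), \quad q \geq 2p,
\end{equation}
where for $q = 2p$ we used $|1-h| \leq 1 + |h|$.

Let $x = 2A/m_p$ and $F(w) = 1 - h(xw^\gamma)$ for $\operatorname{Re} w > 0$. For $j > 2p$ put $y_j = (xm_j)^{-1/\gamma} \leq 1$. The first bound in \eqref{h} gives $|F(1)| \geq 1/2$. In the second we choose $q$ so that the product consists of all the factors smaller than $1$, and obtain
$$
\log|F(w)| \leq \log(2A^p) - \gamma\sum_{j>2p}\log^+\frac{y_j}{|w|}.
$$
In particular, $F$ is bounded. Since
$$
\int_{-\infty}^\infty \frac{\log^+(y_j/|y|)}{1+y^2} \, dy \geq \int_0^{y_j}\log\frac{y_j}{y} \, dy = y_j,
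$$
inequality \eqref{Poisson} yields
$$
\frac{\gamma}{\pi}\sum_{j>2p}\Big(\frac{m_p}{2Am_j}\Big)^{1/\gamma} = \frac{\gamma}{\pi}\sum_{j>2p}y_j \leq \log(4A^p) \leq p\log(4A).
$$
The remaining $p+1$ terms in \eqref{tail} are at most $1$, so \eqref{tail} follows.

For $q \geq p$, the terms with $p \leq j < q$ in \eqref{tail} give $(q-p)(m_p/m_q)^{1/\gamma} \leq Cp$. Hence $q/p \leq (C+1)(m_q/m_p)^{1/\gamma}$, which is \eqref{P} for $\tau = \gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{sufficiency} gives $(i) \Rightarrow (v)$. The implications $(v) \Rightarrow (iv) \Rightarrow (ii)$ and $(v) \Rightarrow (iii) \Rightarrow (ii)$ follow from the continuous inclusion $\mathscr{S}^-_{(M)}(S_\gamma) \subset \mathscr{A}^-_{(M)}(S_\gamma)$. If $(ii)$ holds, then by restriction $B$ is surjective on $\mathscr{A}_{(M)}(S_\delta)$ for every $0 < \delta < \gamma$. Proposition \ref{necessity} shows that $\delta \leq \gamma(M)$ for all these $\delta$, which is $(i)$.
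\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
If $\gamma < \gamma(M)$, pick $\gamma' \in (\gamma,\gamma(M))$ and compose the operator of Proposition \ref{sufficiency} for $S_{\gamma'}$ with restriction to $S_\gamma$. This is a continuous linear right inverse.

Conversely, surjectivity gives \eqref{tail}, which is known to imply $\gamma < \gamma(M)$ \cite{JG-S-S-ind}. We include the short argument. Put $T_p = \sum_{j \geq p}m_j^{-1/\gamma}$. By \eqref{tail}, $T_{p+1} \leq (1 - 1/(Cp))T_p$, so $T_k \leq (p/k)^{1/C}T_p$ for $k \geq p$. For $q \geq 2p$ we get
$$
\frac{q}{2} \, m_q^{-1/\gamma} \leq T_{\lceil q/2 \rceil} \leq \Big(\frac{2p}{q}\Big)^{1/C}Cp\,m_p^{-1/\gamma}.
$$
Thus $(q/p)^{1+1/C} \leq 4C(m_q/m_p)^{1/\gamma}$, and this is trivially true for $p \leq q < 2p$ as well. Hence \eqref{P} holds for $\tau = \gamma(1+1/C) > \gamma$.
\end{proof}

\end{document}
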